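# Scattering below the ground state for the inhomogeneous NLS from one differential inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Cardoso, Farah, Guzmán and Murphy that $H^1$ solutions of the intercritical equation $i\partial_tu+\Delta u+|x|^{-b}|u|^\alpha u=0$ scatter below the ground state. We apply the usual energy-trapping argument to a truncated pseudo-conformal energy. This produces a time after which the free evolution is small, and a small-data argument finishes the proof. Neither concentration-compactness nor Tao's scattering criterion is used. The same proof covers all $N\ge1$ and $0\le b<\min\{2,N\}$.

## 1. Introduction

Consider
$$
i\partial_tu+\Delta u+|x|^{-b}|u|^\alpha u=0,\qquad u(0)=u_0\in H^1(\mathbb R^N),\tag{1}
$$
where $\alpha>0$ and
$$
N\ge1,\qquad 0\le b<\min\{2,N\},\qquad 0<s_c:=\frac N2-\frac{2-b}{\alpha}<1.\tag{2}
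$$
The last condition means $\frac{4-2b}N<\alpha<\frac{4-2b}{N-2}$, with no upper bound if $N\le2$. Put
$$
M(f)=\|f\|_2^2,\qquad P(f)=\frac1{\alpha+2}\int|x|^{-b}|f|^{\alpha+2},\qquad E(f)=\frac12\|\nabla f\|_2^2-P(f).
$$
Let $Q$ be the ground state, that is, the positive radial $H^1$ solution of $\Delta Q-Q+|x|^{-b}Q^{\alpha+1}=0$.

**Theorem.** *Assume (2), and let $u_0\in H^1$ satisfy*
$$
E(u_0)^{s_c}M(u_0)^{1-s_c}<E(Q)^{s_c}M(Q)^{1-s_c},\qquad
\|\nabla u_0\|_2^{s_c}\|u_0\|_2^{1-s_c}<\|\nabla Q\|_2^{s_c}\|Q\|_2^{1-s_c}.
$$
*Then the solution of (1) is global, and there are $u_\pm\in H^1$ such that*
$$
\lim_{t\to\pm\infty}\|u(t)-e^{it\Delta}u_\pm\|_{H^1}=0.
$$

### Previous results

For $b>0$, global existence is due to Farah [Fa]. Scattering for radial data was proved by Farah and Guzmán [FG] and extended by Campos [Ca], Dinh [Di], and Xu and Zhao [XZ]. Miao, Murphy and Zheng [MMZ] removed the radial assumption for $N=3$, $\alpha=2$, $b<1/2$.

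Cardoso, Farah, Guzmán and Murphy [CFGM] proved the Theorem for $N\ge2$ and $0<b<\min\{2,N/2\}$. Dinh and Keraani [DK] gave another proof in that range. Both proofs use concentration-compactness.

The simplest earlier proof that I know is due to Murphy [Mu] for $N=3$, $\alpha=2$, $0<b<1/2$, and to Campos and Cardoso [CC] for $N\ge3$, $0<b<\min\{2,N/2\}$. It follows Dodson and Murphy [DM1] and has three parts:

1. a virial–Morawetz estimate, giving local decay along a sequence of times;
2. Tao's scattering criterion [Ta], proved by splitting the Duhamel integral into the recent and the distant past;
3. a small-data theory, which in [CC] rests on three families of Strichartz norms and on estimates for the gradient of the nonlinearity.

As noted in [CC], that argument does not reach $N=2$.

For $b=0$ the Theorem was proved by concentration-compactness in [DHR, FXC, AN]. Dodson and Murphy [DM2] gave an interaction Morawetz proof for $s_c=1/2$ and $N\ge3$.

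### What is new

Parts 1 and 2 are replaced by a continuity argument for one explicit functional (Section 3). Part 3 is replaced by a short argument that uses one admissible pair and never differentiates the nonlinearity (Section 4). Neither section distinguishes between dimensions or uses the decay of $|x|^{-b}$.

We thus obtain the full theorem of [CFGM], including $N=2$, together with the non-radial theorem for $b=0$. We also obtain the cases $N=1$, $0<b<1$ and $N\in\{2,3\}$, $N/2\le b<2$. These are not covered by [CFGM, DK, CC], and to my knowledge they are new in this generality.

### The idea and its sources

Set
$$
B=\frac{N\alpha}2+b=2+\alpha s_c,\qquad\text{so that}\quad 2<B<\alpha+2.
$$
Suppose for a moment that $xu_0\in L^2$, and let $w=e^{-i|x|^2/4\tau}u$ with $\tau=t+t_0$. The pseudo-conformal law of Ginibre and Velo [GV] can be written
$$
\tau\frac{d}{dt}E(w)=-\big(\|\nabla w\|_2^2-BP(w)\big).
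$$
The right side is negative when $w$ is below the ground state. For large $t_0$, $w$ starts below the ground state, so it stays there. Since $\int^\infty dt/\tau=\infty$, the norm $\|\nabla w\|_2$ must become small. At that time $u$ is an outgoing wave whose free evolution is small.

For general $H^1$ data we truncate this identity. The truncation is a rescaling of the Morawetz multiplier, built from $\sqrt{t^2+|x|^2}$, that Nakanishi [Na] used for defocusing equations; compare also Graf's propagation observables [Gr]. The key observation is that the truncated functional controls the very quantity that determines the sign of its derivative.

Quadratic phases were combined with the sharp Gagliardo–Nirenberg inequality by Banica [Ba] and by Duyckaerts and Roudenko [DR]. Step 1 of Section 4 follows Cazenave and Weissler [CW], who also showed that a strong outgoing quadratic phase forces scattering. Step 3 adapts Kato's idea [Ka] of trading space derivatives for time derivatives.

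## 2. Preliminaries

Write $V(f)=|x|^{-b}|f|^\alpha$ and $F(f)=V(f)f$. Fix the exponents
$$
r=\frac{N(\alpha+2)}{N-b},\qquad \gamma=N\Big(\frac12-\frac1r\Big)=\frac B{\alpha+2},\qquad q=\frac2\gamma .
$$
Since $2<B<\alpha+2$, we have $0<\gamma<1$ and $2<q<\alpha+2$. Thus $2<r<2^*$, where $2^*=\frac{2N}{N-2}$ for $N\ge3$ and $2^*=\infty$ otherwise. The pair $(q,r)$ is admissible and is not an endpoint. The Gagliardo–Nirenberg inequality gives
$$
\|f\|_r\lesssim\|f\|_2^{1-\gamma}\|\nabla f\|_2^\gamma .\tag{3}
$$
Fix also a number $\kappa$ with $q-2<\kappa<\alpha$.

### Standard facts

Besides textbook inequalities, we use the following four facts.

**(A) Local theory** ([GS]; [Caz] for $b=0$). Problem (1) has a unique maximal solution in $C_tH^1\cap C^1_tH^{-1}$. It conserves $M$ and $E$, and it is global if it stays bounded in $H^1$.

**(B) Sharp Gagliardo–Nirenberg inequality** ([Fa]; [We] for $b=0$). One has $BP(Q)=\|\nabla Q\|_2^2$, and for $f\in H^1$,
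$$
P(f)\le P(Q)\Big(\frac{\|\nabla f\|_2}{\|\nabla Q\|_2}\Big)^B\Big(\frac{\|f\|_2}{\|Q\|_2}\Big)^{\alpha+2-B}.
$$

**(C) Dispersive and Strichartz estimates** ([Caz, Ch. 2]). One has $\|e^{it\Delta}f\|_r\lesssim|t|^{-\gamma}\|f\|_{r'}$. If $(i\partial_t+\Delta)z=g$ on a time interval containing $t_1$, then on that interval
$$
\|z\|_{L^\infty L^2}+\|z\|_{L^qL^r}\lesssim\|z(t_1)\|_2+\|g\|_{L^{q'}L^{r'}}.
$$

**(D) Local mass and virial identities** (see [Di, Lemma 2.5] and [CC, §4]). Let $u$ solve (1) and put $j=\operatorname{Im}(\bar u\nabla u)$. Let $c(x)$ and $X(x)=\nabla\phi(x)$ be real, smooth, and bounded with all their derivatives, and suppose $X(0)=0$. Then
$$
\frac d{dt}\int c|u|^2=2\int\nabla c\cdot j,
$$
$$
\begin{aligned}
\frac d{dt}\int X\cdot j={}&2\sum_{l,m}\int\partial_lX_m\operatorname{Re}(\partial_lu\,\partial_m\bar u)-\frac12\int(\Delta\operatorname{div}X)|u|^2\\
&-\frac1{\alpha+2}\int\Big(\alpha\operatorname{div}X+2b\,\frac{x\cdot X}{|x|^2}\Big)V(u)|u|^2 .
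\end{aligned}
$$
For time-dependent weights, the product rule adds $\int\partial_tc\,|u|^2$ and $\int\partial_tX\cdot j$, respectively. The routine regularization behind (D) is recalled in the Appendix.

### The nonlinear estimate

**Lemma 1.** *For $f$ in a bounded subset of $H^1$ and $g\in L^r$,*
$$
\|V(f)g\|_{r'}\lesssim\|f\|_r^\kappa\,\|g\|_r .
$$

*Proof.* Let $\frac1p=1-\frac2r=\frac bN+\frac\alpha r$. By Hölder's inequality, it suffices to show $\|V(f)\|_p\lesssim\|f\|_r^\kappa$. This is clear if $b=0$.

If $b>0$, take $r_-<r<r_+$ close to $r$. Hölder's inequality on $\{|x|\le1\}$ and on $\{|x|>1\}$ gives
$$
\|V(f)\|_p\lesssim\|f\|_{r_+}^\alpha+\|f\|_{r_-}^\alpha .
$$
Interpolate $L^{r_-}$ between $L^r$ and $L^2$, and $L^{r_+}$ between $L^r$ and a fixed $L^{\bar r}$ with $r<\bar r<2^*$. This gives $\|f\|_{r_\pm}\lesssim\|f\|_r^{\theta_\pm}$, where $\theta_\pm\to1$ as $r_\pm\to r$. Choose $r_\pm$ so that $\alpha\theta_\pm\ge\kappa$. ∎

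### The potential well

We may assume $u_0\ne0$. The scaling $u\mapsto\lambda^{(2-b)/\alpha}u(\lambda^2t,\lambda x)$ preserves the hypotheses and the conclusion of the Theorem, so we may also assume $M(u_0)=M(Q)$. The hypotheses become
$$
E(u_0)<E(Q),\qquad \|\nabla u_0\|_2<k_*:=\|\nabla Q\|_2 .
$$
By (B),
$$
BP(f)\le k_*^{2-B}\|\nabla f\|_2^B\qquad\text{whenever }M(f)\le M(Q).\tag{4}
$$
Define
$$
W(k)=\frac{k^2}2-\frac{k_*^{2-B}k^B}{B}.
$$
Then $kW'(k)=k^2-k_*^{2-B}k^B>0$ on $(0,k_*)$, and $W(k_*)=E(Q)$. We can therefore fix $k_1$ and $E_1$ with
$$
\|\nabla u_0\|_2<k_1<k_*,\qquad E(u_0)<E_1<W(k_1).\tag{5}
$$
By (4), $W(\|\nabla u(t)\|_2)\le E(u_0)$, so $\|\nabla u(t)\|_2$ never reaches $k_1$. Hence $u$ is global and $\|u(t)\|_{H^1}\le\|Q\|_{H^1}$.

From now on, $C$ and all implicit constants depend only on $N,b,\alpha$ and the fixed $\kappa$. In particular, $P(u(t))+\|F(u(t))\|_{r'}\lesssim1$ for all $t$.

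## 3. The solution becomes outgoing

**Proposition 2.** *For every $\eta>0$ there is $T\ge0$ such that*
$$
\sup_{\sigma\ge0}\|e^{i\sigma\Delta}u(T)\|_r\le\eta .
$$

Let $L\ge1$ and $t_0\ge1$ be parameters. For $t\ge0$, put
$$
\tau=t+t_0,\qquad y=\frac x{2\tau},\qquad \omega=\Big(1+\frac{|y|^2}{L^2}\Big)^{-1/2},\qquad D=\nabla-iy .
$$
Note that
$$
\omega^2+L^{-2}|\omega y|^2=1,\qquad |\nabla\omega|\lesssim L^{-1}.\tag{6}
$$
The truncated pseudo-conformal energy is
$$
G(t)=E(u_0)-\int\omega y\cdot j\,dx+L^2\int(1-\omega)|u|^2\,dx .
$$
Its weights are bounded, so it is defined for $H^1$ solutions. Formally, it tends to $E(e^{-i|x|^2/4\tau}u)$ as $L\to\infty$.

**Lemma 3.** *For all $t\ge0$,*
$$
2G+2P(u)=\|\nabla u-i\omega yu\|_2^2+L^2\|(1-\omega)u\|_2^2\ \ge\ \|\omega Du\|_2^2,\tag{7}
$$
$$
\tau G'\le-\|\omega^{3/2}Du\|_2^2+BP(u)+CL^{-2}.\tag{8}
$$

*Proof.* For the equality in (7), expand the squares, use conservation of energy, and note that $|\omega y|^2+L^2(1-\omega)^2=2L^2(1-\omega)$ by (6). For the inequality, write
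$$
\omega Du=\omega\,(\nabla u-i\omega yu)-i\,\frac{\omega y}L\,L(1-\omega)u,
$$
and apply Cauchy–Schwarz pointwise, using (6).

For (8), let $X=\omega y=\nabla(2\tau L^2/\omega)$ and $c=L^2(1-\omega)$. The Jacobian matrix of $y\mapsto\omega y$ is
$$
A=\omega I-L^{-2}\omega^3yy^{\mathsf T}.
$$
It has eigenvalue $\omega^3$ in the direction of $y$ and eigenvalue $\omega$ on $y^\perp$. Hence $\omega^3I\le A\le I$. The chain rule gives
$$
\partial_lX_m=\frac{A_{lm}}{2\tau},\qquad \partial_tX=-\frac{Ay}\tau,\qquad \nabla c=\frac{Ay}{2\tau},\qquad \partial_tc=-\frac{y\cdot Ay}\tau .
$$
Therefore, by (D),
$$
\tau\frac d{dt}\int c|u|^2=\int\Big(Ay\cdot j-(y\cdot Ay)|u|^2\Big),
$$
$$
\begin{aligned}
\tau\frac d{dt}\int X\cdot j={}&\int\Big(A\nabla u\cdot\nabla\bar u-Ay\cdot j-\tfrac14(\Delta\operatorname{tr}A)|u|^2\Big)\\
&-\frac1{\alpha+2}\int\Big(\frac\alpha2\operatorname{tr}A+b\omega\Big)V(u)|u|^2 .
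\end{aligned}
$$
Subtract, and use $A\,Du\cdot\overline{Du}=A\nabla u\cdot\nabla\bar u-2Ay\cdot j+(y\cdot Ay)|u|^2$. The result is
$$
\tau G'=-\int A\,Du\cdot\overline{Du}+\frac1{\alpha+2}\int\Big(\frac\alpha2\operatorname{tr}A+b\omega\Big)V(u)|u|^2+\frac14\int(\Delta\operatorname{tr}A)|u|^2 .
$$
In the first term, $A\ge\omega^3I$. In the second, $\frac\alpha2\operatorname{tr}A+b\omega\le B$. In the third, $\operatorname{tr}A=(N-1)\omega+\omega^3$ is a fixed function of $x/(2L\tau)$ with bounded derivatives, so $|\Delta\operatorname{tr}A|\lesssim L^{-2}$. This proves (8). ∎

*Proof of Proposition 2.* Define
$$
k(t)=\|\omega^2Du\|_2,\qquad w=e^{-i|x|^2/4\tau}\omega^2u,\qquad g=(1-\omega^2)u .
$$
The function $k$ is continuous. By (6), $\|g\|_{H^1}\lesssim1$ and
$$
\|\nabla w\|_2\le k+CL^{-1}.\tag{9}
$$

**Step 1: two scalar inequalities.** Consider a time at which $G\le E_1$. By (7), $k\lesssim1$ and $\|g\|_2\le2\|(1-\omega)u\|_2\lesssim L^{-1}$. So (3) gives
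$$
\sup_{\sigma\in\mathbb R}\|e^{i\sigma\Delta}g\|_r\lesssim L^{-\gamma}.\tag{10}
$$
Since $1-\omega^{2(\alpha+2)}\le(\alpha+2)(1-\omega^2)$, it follows that
$$
P(u)-P(w)\le\int|F(u)||g|\le\|F(u)\|_{r'}\|g\|_r\lesssim L^{-\gamma}.
$$
Apply (4) to $w$ and use (9). This gives $BP(u)\le k_*^{2-B}k^B+CL^{-\gamma}$. Because $\omega\le1$, Lemma 3 now yields
$$
G\ge W(k)-C_0L^{-\gamma},\qquad \tau G'\le-kW'(k)+C_0L^{-\gamma}\qquad\text{whenever }G\le E_1.\tag{11}
$$
The constant $C_0$ does not depend on $L$, $t_0$ or $t$.

**Step 2: trapping.** Let $0<\varepsilon<k_1$, and put $\delta=\frac12\min_{\varepsilon\le k\le k_1}kW'(k)>0$. Fix $L\ge\max\{1,\varepsilon^{-1}\}$ so large that
$$
C_0L^{-\gamma}<\min\{\delta,\;W(k_1)-E_1\}.
$$
At $t=0$, we have $y\to0$ and $\omega\to1$ pointwise as $t_0\to\infty$, while $|\omega y|\le L$. By dominated convergence, $G(0)\to E(u_0)$ and $k(0)\to\|\nabla u_0\|_2$. Using (5), fix $t_0$ such that $G(0)<E_1$ and $k(0)<k_1$.

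Let $T\in[0,\infty]$ be the first time at which $G\ge E_1$ or $k\notin(\varepsilon,k_1)$. On $[0,T)$, (11) gives
$$
G'(t)\le-\frac\delta{t+t_0}.
$$
By (7), $G\ge-P(u)\ge-C$. Hence $T<\infty$, and $G(T)\le G(0)<E_1$.

By continuity, $k(T)\le k_1$. Equality is impossible, because (11) would then give $G(T)\ge W(k_1)-C_0L^{-\gamma}>E_1$. The only remaining possibility is $k(T)\le\varepsilon$. By (9), $\|\nabla w(T)\|_2\lesssim\varepsilon$.

**Step 3: the free evolution.** Evaluate $\tau,\omega,w,g$ at time $T$. Then $u(T)=f+g$, where $f=\omega^2u(T)\in H^1$. Also $xf\in L^2$, since $|x|\omega^2$ is bounded. Recall the identities
$$
x+2i\tau\nabla=2i\tau\,e^{i|x|^2/4\tau}\,\nabla\,e^{-i|x|^2/4\tau},\qquad
\big(x+2i(\tau+\sigma)\nabla\big)e^{i\sigma\Delta}=e^{i\sigma\Delta}(x+2i\tau\nabla).
$$
For $\sigma\ge0$, they give
$$
\Big\|\nabla\Big(e^{-i|x|^2/4(\tau+\sigma)}e^{i\sigma\Delta}f\Big)\Big\|_2=\frac\tau{\tau+\sigma}\,\|\nabla w\|_2\lesssim\varepsilon .
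$$
By (3), $\|e^{i\sigma\Delta}f\|_r\lesssim\varepsilon^\gamma$. Together with (10), this gives $\|e^{i\sigma\Delta}u(T)\|_r\lesssim\varepsilon^\gamma$ for all $\sigma\ge0$. Since $\varepsilon$ can be arbitrarily small, the proposition follows. ∎

## 4. Proof of the Theorem

Since $\bar u(-t)$ also solves the equation, it suffices to consider $t\to+\infty$. Let $\eta>0$ be a small constant. By Proposition 2 and a time translation, we may assume
$$
\sup_{t\ge0}\|e^{it\Delta}u(0)\|_r\le\eta .
$$
Time norms are taken over $[0,\infty)$ unless otherwise indicated.

**Step 1: a small space-time norm.** Let $a=\kappa/(1-\gamma)$. Then $a>q$, because $q(1-\gamma)=q-2<\kappa$. Interpolating with the $L^qL^r$ bound in (C), we get
$$
\|e^{it\Delta}u(0)\|_{L^aL^r}\lesssim\eta^{1-q/a}.
$$
Duhamel's formula, the dispersive estimate and Lemma 1 give
$$
\|u(t)\|_r\le\|e^{it\Delta}u(0)\|_r+C\int_0^t(t-\sigma)^{-\gamma}\|u(\sigma)\|_r^{1+\kappa}\,d\sigma .
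$$
We have $\frac{1+\kappa}a=\frac1a+1-\gamma<1$, so the Hardy–Littlewood–Sobolev inequality applies. It shows that $Y(t)=\|u\|_{L^a([0,t];L^r)}$ satisfies
$$
Y\le C\eta^{1-q/a}+CY^{1+\kappa}.
$$
The function $Y$ is continuous and $Y(0)=0$. For small $\eta$, it follows that
$$
\|u\|_{L^aL^r}\lesssim\eta^{1-q/a}.\tag{12}
$$

**Step 2: scattering in $L^2$.** Let $h>0$, and let $z$ be either $u$ or $u(\cdot+h)-u$. In both cases,
$$
|(i\partial_t+\Delta)z|\lesssim\big(V(u)+V(u(\cdot+h))\big)|z| .
$$
Use (C), Lemma 1, and Hölder's inequality in time with $\frac1{q'}=\frac\kappa a+\frac1q$. On each bounded interval $I=[0,t]$, we obtain
$$
\|z\|_{L^\infty(I;L^2)}+\|z\|_{L^q(I;L^r)}\lesssim\|z(0)\|_2+\|u\|_{L^aL^r}^\kappa\|z\|_{L^q(I;L^r)} .
$$
The last term is finite, and by (12) it can be absorbed if $\eta$ is small. Hence, uniformly in $h$,
$$
\|z\|_{L^\infty L^2}+\|z\|_{L^qL^r}\lesssim\|z(0)\|_2 .\tag{13}
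$$
Taking $z=u$ gives $u\in L^qL^r$, and therefore $F(u)\in L^{q'}L^{r'}$. By (C), the function $v(t)=e^{-it\Delta}u(t)$ satisfies
$$
\|v(t+h)-v(t)\|_2=\|u(t+h)-e^{ih\Delta}u(t)\|_2\lesssim\|F(u)\|_{L^{q'}([t,t+h];L^{r'})}.\tag{14}
$$
Thus $v(t)$ converges in $L^2$ to some $u_+$ as $t\to\infty$.

**Step 3: convergence in $H^1$.** For every $f\in L^2$,
$$
\|f\|_{H^1}^2\sim\|f\|_2^2+\int_0^1\|(e^{ih\Delta}-1)f\|_2^2\,\frac{dh}{h^2},\tag{15}
$$
where the two sides may both be infinite. This follows from Plancherel's theorem and the identity
$$
\int_0^1|e^{-ih|\xi|^2}-1|^2\,\frac{dh}{h^2}=|\xi|^2\int_0^{|\xi|^2}|e^{-i\sigma}-1|^2\,\frac{d\sigma}{\sigma^2}.
$$

Since $\|F(u(t))\|_{r'}\lesssim1$, the right side of (14) is $O(h^{1/q'})$. Use this bound at time $t$, then (13) with $z=u(\cdot+h)-u$, then the same bound at time $0$:
$$
\begin{aligned}
\|(e^{ih\Delta}-1)v(t)\|_2&\lesssim\|u(t+h)-u(t)\|_2+h^{1/q'}\\
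&\lesssim\|u(h)-u(0)\|_2+h^{1/q'}\\
&\lesssim\|(e^{ih\Delta}-1)u(0)\|_2+h^{1/q'}=:\mu(h).
\end{aligned}
$$
Letting $t\to\infty$ gives the same bound for $u_+$.

The majorant $\mu$ does not depend on $t$. It satisfies $\int_0^1\mu(h)^2h^{-2}\,dh<\infty$, by (15) for $u(0)$ and because $2/q'-2=-\gamma>-1$. Thus $u_+\in H^1$. Applying (15) to $v(t)-u_+$ and using dominated convergence in $h$, we conclude that
$$
\|u(t)-e^{it\Delta}u_+\|_{H^1}=\|v(t)-u_+\|_{H^1}\longrightarrow0 .
$$
This proves the Theorem. ∎

## Appendix. The identities (D) for $H^1$ solutions

These identities are standard but are often derived formally, so we recall the limiting argument. The mass identity follows directly from $u\in C_tH^1\cap C_t^1H^{-1}$.

For the virial identity, let $J_n$ be a standard sequence of spatial mollifiers. Put $u_n=J_nu$ and $F=F(u)$. By Lemma 1, $F\in C_tL^{r'}$. Since $i\partial_tu_n+\Delta u_n=-J_nF$, integration by parts gives the virial identity for $u_n$, with the last term replaced by
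$$
-\operatorname{Re}\int\overline{J_nF}\,\big(2X\cdot\nabla u_n+(\operatorname{div}X)u_n\big).
$$
Integrate over a bounded time interval and let $n\to\infty$. Only the term $\overline{J_nF}\,X\cdot\nabla u_n$ needs comment.

- If $N\ge3$ and $b<1$, the local theory gives $\nabla u\in L^q_{\rm loc}L^r$ ([Gu]; [Ka] for $b=0$). The term converges by Hölder's inequality.
- If $N\le2$ or $b\ge1$, then $XF\in C_tL^2$. This follows from $|X|\lesssim\min\{|x|,1\}$ and the Hölder and Sobolev inequalities. For $N\ge3$, the condition needed is $2(b-1)+(\alpha+1)(N-2)<N$, which is exactly $s_c<1$. Since $F\in C_tH^{-1}$, Friedrichs' commutator lemma gives $XJ_nF\to XF$ in $L^2$, locally uniformly in time. The term again converges.

Finally,
$$
\operatorname{Re}\int\bar F\,X\cdot\nabla u=-\frac1{\alpha+2}\int\operatorname{div}\big(|x|^{-b}X\big)|u|^{\alpha+2}.
$$
This holds for $u\in C_c^\infty$, because $|x|^{-b}X\in W^{1,1}_{\rm loc}$. It extends by density to $H^1\cap W^{1,r}$ in the first case and to $H^1$ in the second. Substituting it gives (D).
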